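\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pl}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\Large Failure of the Vanishing Dissipation Limit for Incompressible MHD Equations in a Bounded Domain with No-Slip Boundary in 3D
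\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the incompressible MHD equations in any smooth bounded domain in 3D with a no-slip, perfectly conducting wall, we show that the vanishing dissipation limit, in Kato's formulation, is false at large magnetic Prandtl number. Every smooth Euler flow that slips somewhere on the wall gives a counterexample. The initial velocities converge in $L^2$, the initial magnetic field is zero, and the forces tend to zero in $L^1_tL^2_x$. Yet the solutions, which are smooth, do not converge to the Euler flow even weakly, and they acquire a magnetic energy of order one. Their energy dissipation tends to zero, so Kato's criterion fails as well. The same holds for the Navier-slip condition when the product of the viscosity and the friction coefficient tends to infinity, whereas the limit is valid when this product tends to zero.
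\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary. We study the forced incompressible MHD equations
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\pl_tu+u\cdot\nabla u+\nabla p=(\curl B)\times B+\mu\Delta u+f,\\
&\pl_tB-\curl(u\times B)=\nu\Delta B+g,\\
&\dv u=\dv B=0
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $B$ and a pressure $p$. The viscosity is $\mu>0$, the magnetic diffusivity is $\nu\ge0$, and the forces $f,g$ are divergence free. The wall is a perfect conductor, and the velocity obeys Navier's law with a friction coefficient $\alpha\in[0,\infty]$:
\begin{equation}\label{bc}
u\cdot n=0,\quad (Su\,n)_{\tan}=-\alpha u,\quad B\cdot n=0,\quad(\curl B)\times n=0\quad\text{on }\pl\Omega .
\end{equation}
Here $n$ is the outer normal, $Su=\frac12(\nabla u+\nabla u^t)$, and the subscript denotes the tangential part. The value $\alpha=\infty$ stands for the no-slip condition $u=0$, which is our main case. The initial condition is
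\begin{equation}\label{ic}
(u,B)|_{t=0}=(u_0,B_0).
\end{equation}

We let $\mu\to0$, with $\nu=\nu(\mu)\to0$ and $\alpha=\alpha(\mu)$. The formal limit is the ideal system
\begin{equation}\label{ideal}
\left\{
\begin{aligned}
&\pl_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=(\curl\bar B)\times\bar B,\qquad \pl_t\bar B=\curl(\bar u\times\bar B),\\
&\dv\bar u=\dv\bar B=0,\qquad \bar u\cdot n=\bar B\cdot n=0\ \text{ on }\pl\Omega .
\end{aligned}\right.
\end{equation}
Following Kato's formulation for the Navier--Stokes equations \cite{Kato}, we say that \emph{the vanishing dissipation limit holds} at a smooth solution $(\bar u,\bar B)$ of \eqref{ideal} on $[0,T]$ if the assumption
\begin{equation}\label{kato}
\|(u^\mu_0,B^\mu_0)-(\bar u,\bar B)(0)\|_{L^2(\Omega)}+\|(f^\mu,g^\mu)\|_{L^1(0,T;L^2(\Omega))}\to0
\end{equation}
implies that the solutions of \eqref{mhd}--\eqref{ic} converge to $(\bar u,\bar B)$ in $L^\infty(0,T;L^2(\Omega))$.

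For a fixed finite $\alpha$ the boundary layer is weak, and much more than convergence in $L^2$ is known for the unforced problem. Xiao, Xin and Wu \cite{XXW} proved uniform $H^3$ bounds for flat walls. Masmoudi and Rousset \cite{MR} obtained uniform conormal and Lipschitz bounds for the Navier--Stokes equations in curved domains, and Li and Zhang \cite{LZ} adapted them to MHD with Navier conditions on both fields. Du and Luo \cite{DL} proved such bounds for \eqref{bc} in a general bounded domain when $\mu,\nu\ge\eps$ and $|\mu-\nu|\le C\eps^{5/4}$. Their paper is our starting point. We ask whether the limit survives when the friction is unbounded and the two diffusion coefficients are far apart.

For the no-slip condition, Kato \cite{Kato} proved that under \eqref{kato} the Navier--Stokes solutions converge if and only if their energy dissipation tends to zero, and that it suffices to test this in a strip of width $\mu$ along the wall. Whether the limit always holds is a long-standing question. It does for analytic data \cite{SC} and for initial vorticity away from the wall \cite{Mae}. For MHD it has been justified in 2D with a non-degenerate tangential field \cite{LXY1,LXY2}, and for special data with Dirichlet conditions \cite{WX}. Recently Ne\v casov\'a, Tang, Tang and Zhu \cite{NTTZ} gave a Kato-type sufficient condition for convergence to a weak ideal solution. They treat $\mu=\eps^p$, $\nu=\eps^q$ and assume uniform Besov and $L^\infty$ bounds; see \cite{LTT} for compressible flows.

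In the negative direction, the Prandtl expansion can be unstable \cite{Gr,GN}, but these instabilities do not contradict convergence in $L^2$. Bardos, Sz\'ekelyhidi and Wiedemann \cite{BSW} constructed admissible weak Euler solutions which leave a smooth one through a layer growing from the wall, without obtaining them as viscous limits. Vasseur and Yang \cite{VY} bounded the possible size of such a separation. For friction depending on $\mu$, the Navier--Stokes solutions converge when $\mu\alpha\to0$ \cite{WWX,Pa}, and the scale $\alpha\sim1/\mu$ has been suggested to be critical \cite{MP}. We know of no published counterexample to the limit, for either system, with a fixed smooth wall and a smooth ideal solution tangent to it.

Our main theorem gives such counterexamples for MHD. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and put
\[
\cD_\mu(u)=\mu\int\|\nabla u\|^2dt+\mu\alpha\int\|u\|^2_{L^2(\pl\Omega)}dt,
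\]
with the convention $\infty\cdot0=0$.

\begin{thm}\label{thm1}
There is an absolute constant $\gamma_0$ with the following property. Let $(\bar u,0)$ be a smooth solution of \eqref{ideal} on $[0,T]\times\overline\Omega$ such that $\bar u$ does not vanish identically on $[0,T]\times\pl\Omega$. Assume that
\[
0\le\nu\le\mu^{\gamma_0},\qquad \mu\alpha\to\infty\quad\text{as }\mu\to0,
\]
where $\alpha=\infty$ is allowed. Let $u_0^\mu$ be any smooth divergence free fields which satisfy \eqref{bc} and converge to $\bar u(0)$ in $L^2$, and let $B_0^\mu=0$. Then, for small $\mu$, there are smooth forces $(f^\mu,g^\mu)\to0$ in $L^1(0,T;L^2(\Omega))$ for which \eqref{mhd}--\eqref{ic} has a smooth solution $(u^\mu,B^\mu)$ on $[0,T]$, and
\begin{gather}
\limsup_{\mu\to0}\int_0^T\!\!\int_\Omega(u^\mu-\bar u)\cdot\bar u\,dx\,dt<0,\qquad
\liminf_{\mu\to0}\int_0^T\|B^\mu\|^2dt>0,\label{fail}\\
\lim_{\mu\to0}\Big(\cD_\mu(u^\mu)+\nu\int_0^T\|\nabla B^\mu\|^2dt\Big)=0.\label{nodiss}
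\end{gather}
\end{thm}

By \eqref{fail}, no subsequence of $u^\mu$ converges to $\bar u$ even weakly. For rigid rotation in a ball, for instance, this happens on every interval $[0,T]$, however short. By \eqref{nodiss}, Kato's criterion is false for MHD in this regime. The kinetic energy that is lost goes into the magnetic field.

The hypotheses on $\bar u$ and $\alpha$ are close to necessary. This is shown by the classical energy argument (compare \cite{WWX,Pa}), which we include for completeness.

\begin{thm}\label{thm2}
Let $(\bar u,\bar B)$ be a smooth solution of \eqref{ideal} on $[0,T]\times\overline\Omega$. For all $\mu>0$, $\nu\ge0$ and $\alpha\in[0,\infty]$, every smooth solution of \eqref{mhd}--\eqref{ic} satisfies
\[
\sup_{[0,T]}\|(u-\bar u,B-\bar B)\|^2\le C\Big(\|(u-\bar u,B-\bar B)(0)\|^2+\|(f,g)\|^2_{L^1L^2}+\mu+\nu+\mu\alpha\int_0^T\!\!\int_{\pl\Omega}|\bar u|^2\Big),
\]
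where $C$ depends only on $\Omega$, $T$ and $(\bar u,\bar B)$.
\end{thm}

Thus, within smooth solutions and for $\nu\le\mu^{\gamma_0}$, the no-slip limit holds at an Euler flow if and only if that flow vanishes on the wall. The threshold for the friction is $\alpha\sim1/\mu$. Theorem \ref{thm2} also shows that forces as in \eqref{kato} are harmless for the boundary conditions of \cite{DL}, so the failure is caused by the wall.

Theorem \ref{thm1} has the following limits. We use forces in both equations, and they are small only in Kato's norm. The exponent $\gamma_0$ is large and we do not compute it. We prove nothing about the unforced problem, the regime $\nu\sim\mu$, the Navier--Stokes equations, or the case where $\mu\alpha$ has a finite positive limit.

We now outline the proof. A finely oscillating frozen-in field acts on the fluid through a positive stress $\sigma$, the local mean of $B\otimes B$. This is the analogy between MHD and viscoelasticity described in \cite{OP}. Although $B\cdot n=0$, a stress which reaches to within a distance $d\ll\mu$ of the wall passes its traction to the wall through a viscous sublayer. The wall then brakes the flow. In Section \ref{sec4} we show that the kinetic energy released is enough to supply the energy $\frac12\int\tr\sigma$ of such a stress, starting from an arbitrarily small seed. The layer used there is analogous to the one in \cite{BSW}.

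The difficulty is that the released energy appears in the wrong place and with the wrong direction of the field. Theorem \ref{thm3} says that only the total energy matters. To prove it we concentrate the field in finitely many thin needles, and alternate two stages. In the first, the needles are frozen in the flow. They exert the required force and gain energy by stretching. In the second, which is brief, the energy of each needle is stored in two Alfv\'en wave packets with disjoint supports. These do not interact, as one sees in Elsasser's variables \cite{El}. The needle is then carried rigidly to a new place and direction. This needs almost no force, because a curve has zero $H^1$ capacity in $\R^3$.

We also use Nash's decomposition \cite{Nash} and the Mikado fields of Daneri and Sz\'ekelyhidi \cite{DS}. Steering an ideal fluid at fixed energy by forces small in $L^1_tL^2_x$ goes back to Shnirelman \cite{Sh}, where the time is allowed to be long.

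Throughout, $\PP$ is the Leray projection and $\be_1,\be_2,\be_3$ is the standard basis. We put $z=\operatorname{dist}(x,\pl\Omega)$ and $n=-\nabla z$ near the wall. For a volume preserving diffeomorphism $\Psi$, a vector field $W$ and a symmetric tensor $\sigma$, let
\[
\Psi_*W=(\nabla\Psi\,W)\circ\Psi^{-1},\qquad\Psi_*\sigma=(\nabla\Psi\,\sigma\,\nabla\Psi^t)\circ\Psi^{-1}.
\]
Then $\Psi_*$ preserves divergence free fields. If $\pl_t\Psi=v\circ\Psi$, we have
\begin{equation}\label{lag}
(\pl_t+v\cdot\nabla)\Psi_*W-\Psi_*W\cdot\nabla v=\Psi_*\pl_tW,\qquad
(\dv\Psi_*\sigma)\circ\Psi=\sum_{i,j}\pl_i(\sigma_{ij}\pl_j\Psi).
\end{equation}

\section{Preliminaries}

In the first two propositions, $C_m$ and $c_m$ depend only on $m$.

\subsection{Decomposition of positive matrices}

\begin{prop}\label{nash}
For $K\ge2$ there are $e_1,\dots,e_L\in\Z^3\setminus\{0\}$ and smooth functions $\Gamma_l$ on the symmetric matrices such that
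\[
G=\sum_l\Gamma_l(G)^2\,e_l\otimes e_l\qquad\text{whenever }K^{-1}\Id\le G\le K\,\Id .
\]
The numbers $L$, $|e_l|$ and $\|\Gamma_l\|_{C^m}$ are at most $C_mK^{c_m}$.
\end{prop}

\begin{proof}
This is the lemma of \cite{Nash,DS}, and we only track the constants. The matrices $e\otimes e$, for the nine vectors $e=\be_i$ and $e=\be_i\pm\be_j$ $(i<j)$, span the symmetric matrices and add up to $5\,\Id$. Hence a matrix near $\Id$ is a combination of them with positive affine coefficients.

Given $G_0$ in the stated set, approximate $G_0^{1/2}$ by a matrix $A$ with entries in $j^{-1}\Z$, where $j$ is an integer of size $CK$. If $|G-G_0|\le c/K$, then $A^{-1}GA^{-t}$ is near $\Id$. This decomposes $G$ along the integer vectors $jAe$. Now use a quadratic partition of unity at the scale $c/K$.
\end{proof}

\subsection{Mikado fields}

\begin{prop}\label{mikado}
Let $e_1,\dots,e_L\in\Z^3\setminus\{0\}$, not necessarily distinct, with $L,|e_l|\le K$. There are smooth vector fields $\cA_l$ on $\R^3/\Z^3$ with disjoint supports such that
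\[
e_l\cdot\nabla\cA_l=0,\qquad\curl\cA_l=\psi_le_l,\qquad\int\psi_l^2=1,\qquad\|\cA_l\|_{C^m}\le C_mK^{c_m}.
\]
\end{prop}

\begin{proof}
We follow \cite{DS}. The points $p$ for which the closed line $p+\R e_l$ comes within distance $r$ of a given line of direction $e_j$ fill a volume at most $CK^2r$. So we can choose $L$ lines at mutual distance at least $r=cK^{-3}$. Let $\phi_l$ be a radial bump of radius $r/3$ around the $l$-th line. Since $\curl(e_l\times\nabla\phi_l)=e_l\Delta\phi_l$, a constant multiple of $e_l\times\nabla\phi_l$ has all the properties.
\end{proof}

\subsection{Vector potentials}

\begin{prop}\label{pot}
{\rm(a)} Let $Y$ be a tangent field on $\pl\Omega$, extended constantly along the normals. Let $\Theta(z)$ be smooth and supported near $0$, with $\Theta(0)=0$. The divergence free field
\[
L[\Theta,Y]=\curl(\Theta(z)\,n\times Y)=\Theta'(z)Y+\Theta(z)\curl(n\times Y)
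\]
equals $\Theta'(0)Y$ on $\pl\Omega$. If $\Theta'(0)=0$, then $2(SL[\Theta,Y]\,n)_{\tan}=-\Theta''(0)Y$ on $\pl\Omega$.

{\rm(b)} A smooth divergence free field tangent to $\pl\Omega$ is, near $\pl\Omega$, the curl of a smooth field which vanishes on $\pl\Omega$.

{\rm(c)} A smooth divergence free field $D(\xi)$ on $\R^3$ is the curl of a smooth field which vanishes on the $\xi_1$-axis.

The potentials depend smoothly on parameters.
\end{prop}

\begin{proof}
Part (a) is a direct computation. In (b), the associated closed 2-form has zero pull-back to $\pl\Omega$, so the homotopy formula along the normals gives the potential. In (c) take $\cA_2=0$ and
\[
\cA_1=\int_0^{\xi_3}D_2(\xi_1,0,s)\,ds-\int_0^{\xi_2}D_3(\xi_1,s,\xi_3)\,ds,\qquad
\cA_3=\int_0^{\xi_2}D_1(\xi_1,s,\xi_3)\,ds.\qedhere
\]
\end{proof}

\subsection{An inverse divergence}

For a compactly supported vector measure $F$ let $\cR F=2S(\Delta^{-1}F)$, where $\Delta^{-1}$ is the Newtonian potential in $\R^3$. Then $\cR F$ is symmetric and $\dv\cR F-F$ is a gradient. The kernel $\mathcal K$ of $\cR$ is smooth away from $0$ and homogeneous of degree $-2$.

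Let $u$ be a smooth divergence free field with compact support in $\Omega$, and let $X$ be its flow on a compact time interval $I$, starting at the left end. For a tensor $R(t,x)$ put
\[
|R|_I=\int_\Omega\big\|R(\cdot,X(\cdot,\xi))\big\|_{C^1(I)}\,d\xi .
\]
This is the norm of $R\circ X$ in the separable Banach space $L^1(\Omega;C^1(I))$. Fix $\chi\in C_c^\infty(-\eta,\eta)$. For a curve $\gamma\in C^2([-\eta,\eta];\R^3)$ put $\gamma_t=X(t,\gamma)$ and define the tensor measure
\begin{equation}\label{Sigma}
\Sigma[\gamma](t)=\int\chi(s)^2\,\gamma_t'(s)\otimes\gamma_t'(s)\,\delta_{\gamma_t(s)}\,ds .
\end{equation}

\begin{prop}\label{cont}
The map $\gamma\mapsto\cR\dv\Sigma[\gamma]$ is continuous from $C^2$ to the norm $|\cdot|_I$, and is bounded on bounded sets.
\end{prop}

\begin{proof}
Let $\mathcal K_y(t,\xi)=\mathcal K(X(t,\xi)-X(t,y))$. Since $u$ is Lipschitz and $X(t,\cdot)$ is bi-Lipschitz, $\|\mathcal K_y(\cdot,\xi)\|_{C^1(I)}\le C|\xi-y|^{-2}$. The kernel is smooth for $\xi\ne y$. By uniform integrability, $y\mapsto\mathcal K_y$ is bounded and continuous with values in $L^1(\Omega;C^1(I))$. The claim follows from
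\[
(\cR\dv\Sigma[\gamma])\circ X=\int\mathcal K_{\gamma(s)}\,(\chi^2\gamma_t')'(s)\,ds.\qedhere
\]
\end{proof}

We shall combine this with the strong law of large numbers \cite[Chapter 7]{LT}: the averages of independent copies of a bounded random variable in a separable Banach space converge almost surely, in norm, to its expectation.

\subsection{Paths and their cost}

A function on $I\times\overline\Omega$ is \emph{piecewise smooth} if $I$ can be cut into finitely many closed intervals on each of which it is smooth. A \emph{path} is a piecewise smooth pair $(v,B)$ of divergence free fields, with $v\cdot n=0$ on $\pl\Omega$ and $B=0$ near $\pl\Omega$, together with a smooth initial state and a smooth final state. Jumps in time are denoted by $[\cdot]$. They include the jumps from the initial state and to the final state. For $\mu\ge0$ the \emph{cost} of a path is
\begin{equation}\label{cost}
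\begin{split}
\cC_\mu(v,B)={}&\int_I\|\PP(\pl_tv+v\cdot\nabla v-B\cdot\nabla B-\mu\Delta v)\|\,dt\\
&+\int_I\|\pl_tB+v\cdot\nabla B-B\cdot\nabla v\|\,dt+\sum_{\rm jumps}\big(\|[v]\|+\|[B]\|\big).
\end{split}
\end{equation}
It is subadditive under concatenation.

\begin{prop}\label{smooth}
Let $(v,B)$ be a path on $[0,T]$ which, together with its initial state, satisfies \eqref{bc}. There are smooth pairs $(v_j,B_j)$ which satisfy \eqref{bc}, equal the initial state at $t=0$, converge to $(v,B)$ in $L^2(0,T;H^2)$, and have $\limsup\cC_\mu(v_j,B_j)\le\cC_\mu(v,B)$.
\end{prop}

\begin{proof}
Extend the path to $t<0$ by its initial state, and convolve in time with a mollifier $\rho_j$ supported in $(0,1/j)$. The boundary conditions are linear, so they are preserved. A jump at time $t_*$ contributes $[(v,B)]\rho_j(t-t_*)$ to the time derivative. All other terms in \eqref{cost} converge in $L^1(0,T;L^2)$.
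\end{proof}

\section{Construction of the Solutions}\label{sec3}

Put $\kappa=1/(2\mu\alpha)$, so that $\kappa=0$ in the no-slip case. The friction law in \eqref{bc} reads $u=-2\kappa\mu(Su\,n)_{\tan}$.

\begin{thm}\label{thm3}
There is an absolute constant $c_0$ with the following property. Let $u$ be a smooth divergence free field on $[0,T]\times\overline\Omega$ which vanishes near $\pl\Omega$. Let $\sigma$ be a smooth positive definite tensor on $[0,T]\times\overline\Omega$ such that
\begin{equation}\label{balance}
E(t):=\int_\Omega\tr\sigma\,dx\qquad\text{satisfies}\qquad E'(t)=2\int_\Omega\sigma:\nabla u\,dx .
\end{equation}
Put $F=\PP(\pl_tu+u\cdot\nabla u-\dv\sigma)$, and let $\delta>0$. If $\mu$ and $\kappa$ are small enough, there is a path $(U,B)$ on $[0,T]$ with initial state $(u(0),0)$ which satisfies \eqref{bc} and
\[
\cC_\mu(U,B)\le E(0)^{1/2}+\int_0^T\|F\|\,dt+\delta,\qquad\cD_\mu(U)\le\delta,\qquad\sup_t\|B\|_{H^2}\le\mu^{-c_0}.
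\]
Moreover $\|U(t)-u(t)\|\le\delta$ outside a set of times of measure at most $\delta$.
\end{thm}

No boundary condition and no transport equation is imposed on $\sigma$. The pair $(u,\sigma)$ is fixed in this section, and $u$ is extended by zero to $\R^3$.

\subsection{Fibres}

Let $v$ be a piecewise smooth divergence free field on $I\times\overline\Omega$, tangent to the wall, with given initial and final states. Let $\cX$ be its flow from the left end of $I$. A \emph{fibre} is a field
\[
b_l=\cX_*(a_le_l),
\]
where the \emph{direction} $e_l\in\Z^3\setminus\{0\}$ is constant and the scalar \emph{amplitude} $a_l(t,\xi)$ is piecewise smooth on $I\times\overline\Omega$. Rational directions may be used too, since a denominator can be absorbed in $a_l$. A fibre need not be divergence free or tangent to the wall.

A \emph{fibre system} $(v,b)$ consists of $v$ and a finite family $b=(b_l)$ of fibres. Its stress is $\sigma_b=\sum_lb_l\otimes b_l$. The initial and final states of all fibres are zero. We put
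\begin{align*}
\cM(b)&=\int_I\Big(\sum_l\|\cX_*(\pl_ta_l\,e_l)\|^2\Big)^{1/2}dt+\sum_{\rm jumps}\Big(\sum_l\|[b_l]\|^2\Big)^{1/2},\\
\cC_\mu(v,b)&=\cM(b)+\int_I\|\PP(\pl_tv+v\cdot\nabla v-\dv\sigma_b-\mu\Delta v)\|\,dt+\sum_{\rm jumps}\|[v]\| .
\end{align*}
The quantity $\cM$ is subadditive under unions of families. The first lemma says that a stress which is small in $L^1$ is cheap, however large its divergence.

\begin{lem}\label{weak}
Assume that $v=u$ on a closed interval $J\subset I$. Let $R$ be a smooth symmetric tensor on $J\times\overline\Omega$, and let $\delta>0$. There is a family $b$ of fibres, smooth on $J$ and zero outside $J$, whose stress on $J\times\overline\Omega$ is positive definite and has the form $R+q\,\Id$, and
\[
\cM(b)\le C(|R|_J+\delta)^{1/2}.
\]
The constant depends only on $u$ and $T$.
\end{lem}

\begin{proof}
Choose a smooth $q(\xi)>0$ with $q(\xi)\ge2\|R(\cdot,\cX(\cdot,\xi))\|_{C^1(J)}$ and $\int q\le2|R|_J+\delta$. Fix $t_*\in J$. Take a finite partition $\sum_m\zeta_m(\xi)^2=1$ on $\overline\Omega$ and rational matrices $A_m$ such that $|\nabla\cX(t_*,\xi)A_m-\Id|\le\frac12$ on $\supp\zeta_m$.

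Let $H_m=\nabla\cX\,A_m$. On $J$ we have $\pl_tH_m=(\nabla u\circ\cX)H_m$. Hence on $J\times\supp\zeta_m$ the matrices $H_m^{\pm1}$,
\[
G_m=H_m^{-1}\big(\Id+q^{-1}R\circ\cX\big)H_m^{-t},
\]
$G_m^{-1}$ and $\pl_tG_m$ are bounded in terms of $u$ and $T$. Apply Proposition \ref{nash}, and take the fibres with directions $A_me_l$ and amplitudes $\zeta_m\,q^{1/2}\,\Gamma_l(G_m)$ on $J$. Their stress is $R+(q\circ\cX^{-1})\Id$. Each sum of squares in $\cM$ is at most $C\int q$.
\end{proof}

\subsection{The viscous sublayer}

Consider a fibre system which depends on $\mu$ and $\kappa$ and has a fixed partition of $I$. We call it \emph{tempered} if the number of fibres, the lengths of the directions, and the piecewise $C^m$ norms in space and time of $v$, $\cX^{\pm1}$ and the amplitudes are $O(\mu^{-c_m})$. Here the exponents $c_m$ must depend only on $m$, and the implied constants must not depend on $\mu$ or $\kappa$.

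\begin{lem}\label{wall}
Let $(v,b)$ be a fibre system on $I$ with $v=0$ near $\pl\Omega$. Assume that it is smooth on a closed interval $J\subset I$, that $\sigma_b$ is positive definite on $J\times\overline\Omega$, and that the fibres vanish near $\pl\Omega$ for $t\notin J$. Let $\delta>0$. For small $\mu$ and $\kappa$ there is a tempered fibre system $(\tilde v,\tilde b)$ with the same end states, such that $\tilde v$ satisfies \eqref{bc}, all fibres vanish near $\pl\Omega$, and
\[
\cC_\mu(\tilde v,\tilde b)\le\cC_0(v,b)+\delta,\qquad\sup_t\|\tilde v-v\|+\cD_\mu(\tilde v)\le\delta .
\]
\end{lem}

\begin{proof}
Take a small $d_0$ such that on $\{z\le3d_0\}$ the velocity vanishes at all times and the fibres vanish for $t\notin J$. Let $\phi(z)$ be a cutoff supported in $[0,d_0)$ and equal to $1$ near $0$. Let $\cT=(\sigma_bn)_{\tan}$ on $J\times\pl\Omega$. Let $0<d\le\mu^2$, to be chosen below.

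\emph{The velocity.} Put $w_1=L[z\phi,-\cT]$ and $w_*=w_1+L[\frac12z^2\phi,\,2(Sw_1n)_{\tan}]$. By Proposition \ref{pot}(a), $w_*=-\cT$ and $(Sw_*n)_{\tan}=0$ on the wall. Let $\omega_d=\omega(z/d)$, where $\omega$ is smooth, $\omega=0$ on $[0,\frac12]$ and $\omega=1$ on $[1,\infty)$. Define
\[
\Theta_d(z)=\phi(z)\int_0^z(z-s)\big(1-\omega_d(s)^2\big)\,ds,\qquad w=\kappa w_*-\mu^{-1}L[\Theta_d,\cT].
\]
Let $\tilde v=v+w$ on $J$, and $\tilde v=v$ elsewhere. On the wall $w=-\kappa\cT$ and $2\mu(Sw\,n)_{\tan}=\cT$, so \eqref{bc} holds.

Put $\varsigma=\kappa+d/\mu$, which tends to zero. The field $w$ has the following properties, with constants that may depend on $d_0$.
\begin{itemize}
\item On $\{z\ge d\}$, $\Theta_d=O(d)$ and $w=O(\varsigma)$ in every $C^m$.
\item On $\{z\le4d\}$, $\Theta_d$ is $d^2$ times a fixed function of $\hat z=z/d$. In the coordinates $(y,\hat z)\in\pl\Omega\times[0,4]$, the components of $w$ are $O(\varsigma)$ in every $C^m$. The $\hat z$-derivative of its $y$-components is $O(d/\mu)$.
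\item Everywhere, $|w\cdot\nabla z|\le C\varsigma z$.
\end{itemize}
For the normal components we used $w_*\cdot\nabla z=O(z)$. It follows that $w$ and $\pl_tw+w\cdot\nabla w$ are $O(\varsigma)$ in $L^\infty$, and that $\cD_\mu(\tilde v)=O(\mu+\varsigma)$.

\emph{The force.} The new stress will be $\omega_d^2\sigma_b$. On $\{z\ge d\}$ it is unchanged and $\mu\Delta w=O(\varsigma)$. On $\{z\le d\}$,
\[
\mu\Delta w=(\omega_d^2)'\cT+O(1),\qquad\dv\big((\omega_d^2-1)\sigma_b\big)=-(\omega_d^2)'\sigma_bn+O(1).
\]
The sum of these is $\nabla\big((\omega_d^2-1)\,\sigma_bn\cdot n\big)+O(1)$. So the force integral and the velocity jumps in the cost grow by $O(\mu+\varsigma+d^{1/2})$.

\emph{The flow.} Let $\tilde\cX$ be the flow of $\tilde v$. It agrees with $\cX$ on labels with $z\ge d_0$. Along the other trajectories $z$ changes by a factor $1+O(\varsigma)$. For labels with $2d\le z\le3d_0$, the flow is within $O(\varsigma)$ of the identity in every $C^m$.

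For labels with $z\le3d$ the same is true in the coordinates $(y,\hat z)$. There Gronwall's inequality shows that the derivative of $y(t)$ with respect to the initial $\hat z$ is $O(d/\mu)$. Return to Cartesian coordinates and use $\det\nabla\tilde\cX=1$ and $|\nabla w|\le C/\mu$. We get
\begin{equation}\label{flow}
|\nabla\tilde\cX|\le C\mu^{-1},\qquad|(\nabla\tilde\cX)^{-1}|+|\pl_t\nabla\tilde\cX|\le C\mu^{-2},\qquad\|\tilde\cX^{\pm1}\|_{C^m}\le C_md^{-m}.
\end{equation}

\emph{The fibres.} Take a smooth partition $\theta_0^2+\theta_1^2+\theta_2^2=1$ of the labels, with
\[
\supp\theta_0\subset\{z\ge d_0\},\qquad\supp\theta_1\subset\{2d\le z\le2d_0\},\qquad\supp\theta_2\subset\{z\le3d\},
\]
and with $C^m$ norms $O(d^{-m})$. Multiply the old amplitudes by $\theta_0$. This does not increase $\cM$. On $J$ put $G=(\nabla\tilde\cX)^{-1}(\sigma_b\circ\tilde\cX)(\nabla\tilde\cX)^{-t}$. For $j=1,2$ add the fibres of Proposition \ref{nash} with amplitudes $\theta_j\,(\omega_d\circ\tilde\cX)\,\Gamma_l(G)$ on $J$, where $K=K_j$ is adapted to $\supp\theta_j$. The total stress is then $\omega_d^2\sigma_b$, and all fibres vanish near the wall.

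On $\supp\theta_1$ we have $\omega_d\circ\tilde\cX=1$. Once $\varsigma$ is small, $G^{\pm1}$ and $\pl_tG$ are bounded there in terms of $\sigma_b$ alone. So the first family has $\cM\le Cd_0^{1/2}$, with $C$ independent of $d_0$. We fix $d_0$ so that this is less than $\delta/2$.

On $\supp\theta_2$ we have $|\pl_t(\omega_d\circ\tilde\cX)|\le C$, and \eqref{flow} allows $K_2=C\mu^{-4}$. The first two bounds in \eqref{flow} do not involve $d$. So the second family has $\cM\le C\mu^{-c}d^{1/2}$, with an absolute $c$ and with $C$ independent of $d$. We take $d=\mu^{2c+2}$. Then all remaining errors tend to zero, and the system is tempered.
\end{proof}

\subsection{From fibres to magnetic fields}

\begin{lem}\label{real}
Let $(v,b)$ be a tempered fibre system whose fibres vanish near $\pl\Omega$. For small $\mu$ there is a path $(U,B)$, whose end states are those of $v$ with zero magnetic field, such that $U=v$ near $\pl\Omega$ and
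\[
\cC_\mu(U,B)\le\cC_\mu(v,b)+\mu,\qquad\sup_t\|U-v\|_{H^1}\le\mu,\qquad\sup_t\|B\|_{H^2}\le\mu^{-c_0}.
\]
The constant $c_0$ depends only on the exponents $c_m$.
\end{lem}

\begin{proof}
Take the fields of Proposition \ref{mikado} for the directions of $b$. For a large $\Lambda$ define $B=\cX_*\beta$, where
\[
\beta=\Lambda^{-1}\curl_\xi\sum_la_l(t,\xi)\,\cA_l(\Lambda\xi)=\beta^0(t,\xi,\Lambda\xi)+\Lambda^{-1}\beta^1(t,\xi,\Lambda\xi),\qquad\beta^0(t,\xi,y)=\sum_la_l\psi_l(y)e_l .
\]
Then $B$ is divergence free and vanishes near the wall. In this proof the constants in $O(\cdot)$ have the form $C\mu^{-c}$, because only a fixed number of derivatives of the data is used.

The supports of the $\psi_l$ are disjoint and $e_l\cdot\nabla\psi_l=0$. Hence $\dv_y(\beta^0\otimes\beta^0)=0$, and \eqref{lag} gives $(B\cdot\nabla B)\circ\cX=\cF(t,\xi,\Lambda\xi)+O(\Lambda^{-1})$, where
\[
\cF=\sum_{i,j}\pl_{\xi_i}\big(\beta^0_i\beta^0_j\pl_j\cX\big)+\sum_{i,j}\pl_{y_i}\big(\beta^0_i\beta^1_j+\beta^1_i\beta^0_j\big)\pl_j\cX .
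\]
The mean of $\cF$ in $y$ is $(\dv\sigma_b)\circ\cX$. Let $\Phi=\cX^{-1}$. A Fourier expansion in $y$ gives
\[
B\cdot\nabla B=\dv\sigma_b+\sum_{k\in2\pi\Z^3\setminus\{0\}}\cF_k(t,x)\,e^{i\Lambda k\cdot\Phi}+O(\Lambda^{-1}).
\]
The coefficients decay rapidly and vanish near the wall.

The viscosity absorbs the oscillating part. With $\eta_k=\nabla(k\cdot\Phi)$, let $U=v+w$, where
\[
w=\curl\sum_k\frac{i\,\eta_k\times\cF_k}{\mu\Lambda^3|\eta_k|^4}\,e^{i\Lambda k\cdot\Phi}.
\]
Then $w=O(\Lambda^{-2})$ and $\nabla_{t,x}w=O(\Lambda^{-1})$. Moreover
\[
-\mu\Delta w=\sum_k\cF_k\,e^{i\Lambda k\cdot\Phi}-\nabla\sum_k\frac{\eta_k\cdot\cF_k}{i\Lambda|\eta_k|^2}\,e^{i\Lambda k\cdot\Phi}+O(\Lambda^{-1}).
\]
So the first integral in \eqref{cost} is the force integral of $(v,b)$, up to $O(\Lambda^{-1})$. By \eqref{lag},
\[
\pl_tB+U\cdot\nabla B-B\cdot\nabla U=\cX_*\pl_t\beta+w\cdot\nabla B-B\cdot\nabla w=\cX_*\pl_t\beta+O(\Lambda^{-1}).
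\]
Since the $\psi_l$ have disjoint supports and mean square one,
\[
\|\cX_*\pl_t\beta\|^2=\sum_l\|\cX_*(\pl_ta_l\,e_l)\|^2+O(\Lambda^{-1}),\qquad\|[B]\|^2=\sum_l\|[b_l]\|^2+O(\Lambda^{-1}).
\]
Thus $\cC_\mu(U,B)\le\cC_\mu(v,b)+O(\Lambda^{-1/2})$, while $\|B\|_{H^2}=O(\Lambda^2)$. Take for $\Lambda$ a sufficiently large fixed power of $1/\mu$.
\end{proof}

\subsection{Choice of the needles}

The viscosity plays no role in the next three lemmas. We choose, in this order, a large number $N$ of stages, a small length $\eta$, a finite set of needles, a small radius $r$, and a small time scale $\eps$. From now on $C$ depends only on $u,\sigma,T,\Omega$, and $C_N$ may also depend on $N$. Constants in $O(\cdot)$ may depend on everything except $\eps$. We write $o(1)$ for a quantity whose modulus has $\lim_{r\to0}\limsup_{\eps\to0}$ equal to zero.

Let $t_k=kT/N$, $s_0=0$, and $s_k=t_k+N^{-2}$ for $1\le k<N$. The needles will be under tension on $I_k=[s_k,t_{k+1}]$, and will be moved on $I_k'=[t_k,s_k]$. Let $X_k$ be the flow of $u$ from time $s_k$, and let $\sigma_k(t)=X_k(t)_*\sigma(s_k)$. Then $\|\sigma_k-\sigma\|_{C^1(\overline\Omega)}\le C/N$ on $I_k$.

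Choose $\theta\in C_c^\infty(\Omega;[0,1])$ with $\int_\Omega(1-\theta)\le N^{-4}$ and $\theta=1$ on a compact set containing all the supports of $u(t)$. Then $\theta\circ X_k=\theta$. Proposition \ref{nash} gives unit vectors $\hat e_j$ and smooth $\rho_{kj}\ge0$ with
\[
\theta\sigma(s_k)=\sum_j\rho_{kj}\,\hat e_j\otimes\hat e_j,\qquad m_k:=\sum_j\int\rho_{kj}=\int\theta\tr\sigma(s_k).
\]

Let $(y_k,j_k)$, $0\le k<N$, be independent random variables with laws $m_k^{-1}\rho_{kj}(y)\,dy$. Define random volume preserving diffeomorphisms of $\R^3$ by $P_0(\xi)=\xi$ and
\begin{equation}\label{chart}
\Psi(t,\xi)=X_k\big(t,y_k+Q_{kj_k}P_k(\xi)\big)\quad(t\in I_k),\qquad P_{k+1}(\xi)=\Psi(t_{k+1},\xi)-\Psi(t_{k+1},0).
\end{equation}
Here $Q_{kj}$ is a rotation which takes $\pl_1P_k(0)$ to a positive multiple of $\hat e_j$. We choose it as follows. The vectors $\mathbf t=\pl_1P_k(0)$ and $\mathbf k=\nabla(P_k^{-1})_3(0)$ are orthogonal. First rotate about $\mathbf t$ until $\hat e_j$ lies in the plane of $\mathbf t$ and the rotated $\mathbf k$. Then rotate about the normal to this plane. The two angles are taken in $[0,2\pi)$, as Borel functions of $\nabla P_k(0)$.

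The derivatives of $\Psi$ and $\Psi^{-1}$ of any fixed order are bounded by $C_N$, whatever the random choices. Write $\xi=(\xi_1,\xi')$. The \emph{axis} of $\Psi$ at time $t$ is the curve $\Psi(t,[-\eta,\eta]\times\{0\})$. Fix a connected open set $\mathcal O\Subset\Omega$ containing $\supp\theta$, and take $\eta$ so small that $C_N\eta<\frac12\operatorname{dist}(\mathcal O,\pl\Omega)$.

Fix $\chi\in C_c^\infty(-\eta,\eta)$ with $\int\chi^2=1$. On $I_k$ let $\Sigma_{\xi'}$ be the measure \eqref{Sigma} of the curve $\Psi(s_k,\cdot,\xi')$, and put $\hat\sigma_k=m_0\,\EE\Sigma_0$.

\begin{lem}\label{needles}
The tensors $\hat\sigma_k$ are smooth and compactly supported in $\Omega$, and on $I_k$
\begin{equation}\label{mean}
\|\hat\sigma_k-c_k\theta\sigma_k\|_{C^1}\le C_N\eta,\qquad\text{with constants }c_k\text{ such that }|c_k-1|\le C/N .
\end{equation}
There are finitely many realizations $\Psi^1,\dots,\Psi^M$ whose axes are disjoint at every time of every $I_k$, and whose measures $\Sigma^i_{\xi'}$ satisfy
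\begin{equation}\label{lln}
\Big|\cR\dv\Big(\hat\sigma_k-\frac{m_0}M\sum_i\Sigma^i_0\Big)\Big|_{I_k}\le N^{-4}\qquad(0\le k<N).
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_k=|\pl_1P_k(0)|$ and $c_k=m_0\,\EE\lambda_k^2/m_k$. Since $(y_k,j_k)$ is independent of $P_k$,
\[
\hat\sigma_k(s_k,x)=\frac{m_0}{m_k}\sum_j\EE\int\chi(s)^2\big(Q_{kj}\pl_1P_k(s,0)\big)^{\otimes2}\rho_{kj}\big(x-Q_{kj}P_k(s,0)\big)\,ds .
\]
This is smooth. If we replace $(s,0)$ by $0$ in $P_k$ and $\pl_1P_k$, we change it by at most $C_N\eta$ in $C^1$ and obtain $c_k\theta\sigma(s_k)$. Applying $X_k(t)_*$ gives the first estimate in \eqref{mean}.

Next, $\lambda_{k+1}=\lambda_k|\nabla X_k(t_{k+1},y_k)\hat e_{j_k}|$. By independence,
\[
\frac{c_{k+1}}{c_k}=\frac1{m_{k+1}}\int\theta\tr\sigma_k(t_{k+1}).
\]
By \eqref{balance}, the functions $\int\tr\sigma_k(t)$ and $E(t)$ have the same value and the same derivative at $s_k$. So the numerator and the denominator are both within $CN^{-2}$ of $E(t_{k+1})$, which is bounded below. The first term of the sequence $c_k$ is $1$, and so $|c_k-1|\le C/N$.

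Now take independent copies $\Psi^i$. By Proposition \ref{cont} and the law of large numbers, almost surely \eqref{lln} holds for all large $M$. Let $i\ne i'$, and condition on $\Psi^{i'}$, $P_k^i$ and $j_k^i$. The two axes meet at time $s_k$ only if $y^i_k$ lies in a certain smooth image of a square. This has probability zero, since $y_k^i$ has a density. The flow $X_k$ keeps the axes disjoint on $I_k$.
\end{proof}

Fix these realizations. We extend each of them to $I_k'$ by a rigid motion,
\[
\Psi^i(t,\xi)=y^i(t)+Q^i(t)P^i_k(\xi).
\]
Here $y^i$ is a smooth path in $\mathcal O$ from $\Psi^i(t_k,0)$ to $y^i_k$. The matrix $Q^i(t)$ performs the two rotations described above, each at constant speed on one half of $I_k'$.

Axes may cross during this motion, so we cut small gaps in them. Let $\mathcal N_i$ be the compact set of those $\xi_1\in[-\eta,\eta]$ for which $\Psi^i(t,\xi_1,0)$ lies on another axis at some time. We can assume that every $\mathcal N_i$ has measure zero. Indeed, add $(t-t_k)(s_k-t)p_i$ to $y^i(t)$, with small $p_i\in\R^3$. Fix $\xi_1$ and $p_{i'}$. A collision with the point of parameter $s$ on the axis $i'$, at an interior time $t$ of $I_k'$, determines $p_i$ as a locally Lipschitz function of $(t,s)$. So it occurs only for a null set of $p_i$. By Fubini's theorem, almost every $(p_1,\dots,p_M)$ has the required property.

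Multiply $\chi$ by a cutoff with values in $[0,1]$ to get $\chi_i$, vanishing near $\mathcal N_i$. We take $\int(\chi^2-\chi_i^2)$ so small, depending on $N$, that \eqref{gap} below holds. Choose $\zeta_i\in C_c^\infty((-\eta,\eta)\setminus\mathcal N_i)$ equal to $1$ near $\supp\chi_i$, and put
\[
\mathcal U_i=\supp\zeta_i\times\{|\xi'|\le r^{1/2}\},\qquad\mathcal V_i=\operatorname{int}\{\zeta_i=1\}\times\{|\xi'|<r^{3/4}\}.
\]
For small $r\le\eta^2$ the tubes $\Psi^i(t,\mathcal U_i)$ lie in $\Omega$ and are disjoint, for all $t\in[0,T]$. Let $\psi$ be smooth and supported in the unit disc, with $\int\psi^2=1$. Put
\[
A_i(\xi)=(m_0/M)^{1/2}\,\chi_i(\xi_1)\,r^{-1}\psi(\xi'/r).
\]
Then $\supp A_i\subset\mathcal V_i$ and $\sum_i\int A_i^2\le m_0\le E(0)$.

A \emph{profile} is a smooth function with $\phi(Z+2)=-\phi(Z)$. It has exactly one primitive $\phi^\flat$ which is again a profile. With $Z=\xi_3/\eps^2$, define the divergence free field
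\begin{equation}\label{W}
W_i[\phi]=-\eps^2\curl\big(A_i\phi^\flat(Z)\,\be_2\big)=A_i\phi(Z)\,\be_1+\eps^2\phi^\flat(Z)\,(\pl_3A_i,0,-\pl_1A_i).
\end{equation}
Fix a profile $h$ of mean square one whose restriction to $[-1,1]$ is odd and supported in $(-\frac12,\frac12)$. Then $h$ and $h^\flat$ are both supported in $(-\frac12,\frac12)+2\Z$. Between the stages the magnetic field will be zero and the velocity will be
\[
v_k(t)=u(t)+(-1)^k\sum_i\Psi^i(t)_*W_i[h].
\]
In the next two proofs we take $k$ even. For odd $k$, replace $h$ by $-h$. We work in one tube at a time and often omit $i$. We write $\varphi=(\Psi^{-1})_3$.

\subsection{Transport of the needles}

\begin{lem}\label{move}
For $1\le k<N$ there is a path $(v,B)$ on $I_k'$ from $(v_k(t_k),0)$ to $(v_k(s_k),0)$, which vanishes near $\pl\Omega$ and has
\[
\cC_0(v,B)\le CN^{-2}+C_N\eta+o(1).
\]
\end{lem}

\begin{proof}
\emph{The carrying flow.} Let $V^i$ be the rigid velocity with $\pl_t\Psi^i=V^i\circ\Psi^i$. By Proposition \ref{pot}(c), $V^i-u=\Psi^i_*\curl\cA^i$, where $\cA^i$ and $\pl_t\cA^i$ vanish for $\xi'=0$. Let $\vartheta_r(\xi')=\vartheta(\log|\xi'|/\log r)$, where $\vartheta$ is smooth, $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on $[\frac34,\infty)$. Put
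\[
D^i=\curl(\zeta_i\vartheta_r\cA^i),\qquad V=u+\sum_i\Psi^i_*D^i .
\]
Then $D^i$ is supported in $\mathcal U_i$, and $V=V^i$ on $\Psi^i(t,\mathcal V_i)$. With a constant $C'$ independent of $r$,
\[
|D^i|+|\pl_tD^i|\le C',\qquad|\nabla D^i|\le C'+\frac{C'\,\mathbf 1_{\{|\xi'|\ge r\}}}{|\xi'|\,|\log r|}.
\]
So $V$ is bounded uniformly in $r$, and $V-u$, $\nabla_{t,x}(V-u)$ tend to zero in $L^2(\Omega)$ as $r\to0$, uniformly in time. Hence the jumps created by $V$ are $o(1)$, and
\begin{equation}\label{carrier}
\int_{I_k'}\|\pl_tV+V\cdot\nabla V\|\,dt\le CN^{-2}+o(1).
\end{equation}

\emph{The wave packets.} Let
\[
\tau(t)=\min\Big\{\frac{t-t_k}\eps,\ \frac12,\ \frac{s_k-t}\eps\Big\},\qquad w^\pm=\Psi_*W[h(\cdot\pm\tau)].
\]
Let $\mathbf g$ be a divergence free field with compact support in $\mathcal V$, equal to $\be_3$ near $\supp A$. Define, with a sum over the needles understood,
\[
v=V+\tfrac12(w^++w^-),\qquad B=\tfrac12(w^+-w^-)+B_g,\qquad B_g=\eps^2\dot\tau\,\Psi_*\mathbf g .
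\]
At both ends $\tau=0$, so $w^+=w^-$ there. The guide field $B_g$ and its jumps are $O(\eps)$. Thus all jumps, including those at the required end states, are $o(1)$.

On the two intervals of length $\eps/2$ where $\dot\tau\ne0$, formulas \eqref{lag} and \eqref{W} give
\[
(\pl_t+V\cdot\nabla)w^\pm=\pm\dot\tau\,\Psi_*W[h'(\cdot\pm\tau)]+O(1)=\pm B_g\cdot\nabla w^\pm+O(1).
\]
These terms of order $\eps^{-1}$ cancel in both equations in \eqref{cost}. The terms $w^\pm\cdot\nabla w^\pm$ and $w^\pm\cdot\nabla w^\mp$ are $O(1)$, because the third component of \eqref{W} is $O(\eps^2)$. All other terms are $O(1)$ as well. So these two intervals cost $O(\eps)$.

In the remaining time $\tau=\frac12$ and $B_g=0$, and $w^+$ and $w^-$ have disjoint supports. Put $w=\frac12(w^++w^-)$. Then $w\cdot\nabla w=B\cdot\nabla B$ and $w\cdot\nabla B=B\cdot\nabla w$. By \eqref{lag} the induction equation holds exactly, and
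\[
\pl_tv+v\cdot\nabla v-B\cdot\nabla B=\pl_tV+V\cdot\nabla V+2\varpi\times w,
\]
where $\varpi$ is the angular velocity of the needle and $|\varpi|\le CN^2$.

At $\xi=0$ the vector $\varpi$ is parallel either to $\pl_1\Psi$ or to $\pl_1\Psi\times\nabla\varphi$. In both cases $\varpi\times\pl_1\Psi=c\,\nabla\varphi$ there, with a scalar $|c|\le C_N|\varpi|$. On the tube this identity holds up to $C_N\eta|\varpi|$. With $\phi=\frac12\big(h(\cdot+\frac12)+h(\cdot-\frac12)\big)$, and with $A$ regarded as a function of $x$, we get
\[
\big|\varpi\times w-\nabla\big(c\,\eps^2A\,\phi^\flat(\varphi/\eps^2)\big)\big|\le C_N\eta\,|\varpi|\,|A|+O(\eps^2).
\]
The gradient is annihilated by $\PP$. The tubes are disjoint and $\sum_i\int A_i^2\le E(0)$, so these terms cost at most $C_N\eta+O(\eps^2)$ for all needles together. With \eqref{carrier}, this proves the lemma.
\end{proof}

\subsection{The needles under tension}

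\begin{lem}\label{work}
For $0\le k<N$ there is a fibre system $(v,b)$ on $I_k$ from $v_k(s_k)$ to $v_{k+1}(t_{k+1})$ with
\[
\cC_0(v,b)\le\int_{I_k}\|F\|\,dt+CN^{-2}+C_N\eta+o(1).
\]
It satisfies the hypotheses of Lemma \ref{wall} with $J=J_k=[s_k+\eps,t_{k+1}-\eps]$, and $v=u$ on $J_k$.
\end{lem}

\begin{proof}
\emph{The velocity.} A quarter period of a standing Alfv\'en wave will turn the kinetic energy of the needles into magnetic energy. Let $\phi_\tau(Z)=\frac12\big(h^\flat(Z+\tau)-h^\flat(Z-\tau)\big)$. It satisfies
\begin{equation}\label{wave}
\pl_\tau^2\phi_\tau=\pl_Z^2\phi_\tau,\qquad\phi_0=0,\qquad\pl_\tau\phi_\tau|_{\tau=0}=h,\qquad\pl_\tau\phi_\tau|_{\tau=1}=0,\qquad\pl_Z\phi_1=h(\cdot+1).
\end{equation}
Let $Y_\tau$ be the time-$\eps$ map of the autonomous field $W[\phi_\tau]$. It preserves volume and is the identity outside $\supp A$. Put
\[
\tau(t)=\min\Big\{\frac{t-s_k}\eps,\ 1,\ \frac{t_{k+1}-t}\eps\Big\},\qquad x(t,\xi)=\Psi\big(t,Y_{\tau(t)}(\xi)\big).
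\]
Define the flow $\cX$ by $\cX(t,\Psi(s_k,\xi))=x(t,\xi)$ for $\xi\in\mathcal V$, and by $\cX=X_k$ outside the tubes. Let $v$ be its velocity. By \eqref{wave}, $v$ is continuous in time, takes the required values at the ends of $I_k$, and equals $u$ on $J_k$.

Regard $Z$ as an independent variable. By \eqref{W}, the field $(W,\eps^{-2}W_3)$ on the space of $(\xi,Z)$ is bounded with all its derivatives in $(\tau,\xi,Z)$, uniformly in $\eps$. Its flow preserves the relation $Z=\xi_3/\eps^2$. Taylor's formula for this flow gives
\begin{equation}\label{exp}
x(t,\xi)=\Psi(t,\xi)+\eps A(\xi)\phi_\tau(Z)\,\pl_1\Psi(t,\xi)+\eps^2\mathcal Y(t,\tau,\xi,Z),
\end{equation}
where $\mathcal Y$ is bounded in $C^2$ of all its arguments, uniformly in $\eps$.

\emph{One fibre for each needle.} For small $\eta$, some $e\in\{\be_1,\be_2,\be_3\}$ has $e\cdot\nabla\varphi\ne0$ on the whole tube at time $s_k$. Choose a smooth $a$ with compact support in $\Psi(s_k,\mathcal V)$ such that $a\,e\cdot\nabla\varphi(s_k)=1$ near $\Psi(s_k,\supp A)$. Let $b_i=\cX_*(\eps a\,e)$. Its amplitude does not depend on time. Its jumps at the ends of $I_k$ are $O(\eps)$, because $Y_0$ is the identity. So these fibres have $\cM=O(\eps)$.

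Write $a\,e=\Psi(s_k)_*\beta$. Then $\beta_3=1$ near $\supp A$, and $b_i\circ x=\eps\,\beta\cdot\nabla_\xi x$. Where $\dot\tau=\pm1/\eps$, formulas \eqref{exp} and \eqref{lag} give
\begin{align*}
\pl_t^2x&=\eps^{-1}A\,\pl_\tau^2\phi_\tau\,\pl_1\Psi+O(1),\\
\dv(b_i\otimes b_i)\circ x=\eps^2\sum_{j,l}\pl_j(\beta_j\beta_l\pl_lx)&=\eps^{-1}A\,\pl_Z^2\phi_\tau\,\pl_1\Psi+O(1).
\end{align*}
By \eqref{wave} the force is $O(1)$ on $I_k\setminus J_k$. These two intervals therefore cost $O(\eps)$.

\emph{The stress on $J_k$.} Here $b_i=\Psi^i(t)_*\hat\beta_i$, where $\hat\beta_i=\eps\,(Y_1)_*\beta$ does not depend on time. The map $Y_1$ moves $(\xi,Z)$ by $O(\eps)$. So \eqref{exp} and \eqref{wave} give
\[
\hat\beta_i=A_i\,h(Z+1)\,\be_1+O(\eps).
\]
Let $\varrho(\xi')=r^{-2}\psi(\xi'/r)^2\,h(Z+1)^2$, and consider the smooth tensor
\[
\Sigma^\sharp=\frac{m_0}M\sum_i\Psi^i_*\big(\chi^2\varrho\,\be_1\otimes\be_1\big)=\frac{m_0}M\sum_i\int\varrho(\xi')\,\Sigma^i_{\xi'}\,d\xi'.
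\]
By the choice of the $\chi_i$,
\begin{equation}\label{gap}
\Big|\Sigma^\sharp-\sum_ib_i\otimes b_i\Big|_{J_k}\le C_N\max_i\int(\chi^2-\chi_i^2)+O(\eps)\le N^{-4}+O(\eps).
\end{equation}
The weight $\varrho\ge0$ is supported in $\{|\xi'|\le r\}$, and its integral tends to $1$ as $\eps\to0$. Hence Proposition \ref{cont} and \eqref{lln} give $|\cR\dv(\hat\sigma_k-\Sigma^\sharp)|_{J_k}\le N^{-4}+o(1)$. It follows that the smooth symmetric tensor
\[
R=\cR\dv(\hat\sigma_k-\Sigma^\sharp)+\Big(\Sigma^\sharp-\sum_ib_i\otimes b_i\Big)+c_k(1-\theta)\sigma_k
\]
has $|R|_{J_k}\le CN^{-4}+o(1)$.

We add the fibres which Lemma \ref{weak} gives for this $R$, with $\delta=N^{-4}$. They have $\cM\le CN^{-2}+o(1)$. The total stress $\sigma_b=\sum_ib_i\otimes b_i+R+q\,\Id$ is positive definite on $J_k\times\overline\Omega$, and
\[
\PP\dv\sigma_b=\PP\dv\big(\hat\sigma_k+c_k(1-\theta)\sigma_k\big).
\]
By \eqref{mean}, the tensor on the right is within $C/N+C_N\eta$ of $\sigma$ in $C^1$. So the force on $J_k$ has norm at most $\|F\|+C/N+C_N\eta$. Since $|J_k|\le T/N$, the lemma follows.
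\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Begin with a jump from $(u(0),0)$ to $(v_0(0),0)$. The maps $\Psi^i(0,\cdot)$ are rigid and $h$ has mean square one, so this jump costs at most $E(0)^{1/2}+o(1)$. Then use Lemmas \ref{work} and \ref{move} alternately. The costs $\cC_0$ add up to at most
\[
E(0)^{1/2}+\int_0^T\|F\|\,dt+C/N+C_N\eta+o(1).
\]
The velocity equals $u$ outside a set of times of measure at most $1/N+2N\eps$. Choose $N$, $\eta$, the needles, $r$ and $\eps$, in this order, so that this measure and the sum of the last three terms are less than $\delta/2$. All these objects are now fixed, and they do not depend on $\mu$ or $\kappa$.

On each $I_k$ apply Lemma \ref{wall} with $\delta/(4N)$, and then Lemma \ref{real}. This replaces the fibre system by a path with the same end states which satisfies \eqref{bc}. The paths on the intervals $I_k'$ vanish near the wall, so they satisfy \eqref{bc}. For them $\cC_\mu\to\cC_0$ and $\cD_\mu\to0$ as $\mu\to0$. For small $\mu$ and $\kappa$, the concatenation has all the stated properties.
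\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec4}

It remains to find a braking stress whose energy is supplied by the flow.

\begin{lem}\label{brake}
Let $\bar u$ be as in Theorem \ref{thm1}. There is $c_*>0$ such that, for every small $\delta>0$, some pair $(u,\sigma)$ satisfies the hypotheses of Theorem \ref{thm3} and
\begin{gather}
E(0)=2\delta,\qquad\int_0^T\|F\|\,dt+\|u(0)-\bar u(0)\|\le\delta,\qquad\sup_t\|u\|\le\|\bar u(0)\|+1,\label{small}\\
\int_0^T\!\!\int_\Omega(u-\bar u)\cdot\bar u\,dx\,dt\le-c_*,\qquad\int_0^T\big(\|\bar u(0)\|^2-\|u\|^2\big)dt\ge c_* .\label{far}
\end{gather}
\end{lem}

\begin{proof}
In this proof $C$ depends only on $\bar u$, $T$ and $\Omega$. Choose $m>0$ and a nonzero $\zeta\in C_c^\infty((0,T);[0,1])$ such that $\int_{\pl\Omega}|\bar u|^2\ge2m$ on $\supp\zeta$. Let $\phi$ be a cutoff with values in $[0,1]$, supported in $[0,1)$ and equal to $1$ near $0$. For small constants $a,\beta>0$ put
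\[
H(t)=\int_0^t\zeta,\qquad\ell(t)=aH(t)+\delta,\qquad\sigma'=-\beta\,\zeta(t)\,\phi(z/\ell)\,(\bar u\otimes n+n\otimes\bar u).
\]
Let $w$ be the smooth solution of the linearized Euler system
\[
\pl_tw+\bar u\cdot\nabla w+w\cdot\nabla\bar u+\nabla\pi=\dv\sigma',\qquad\dv w=0,\qquad w\cdot n|_{\pl\Omega}=0,\qquad w(0)=0 .
\]
It exists on $[0,T]$ by the standard $H^s$ estimates, as in \cite{Te}. Since $\|\dv\sigma'\|\le C\beta H'(aH+\delta)^{-1/2}$, the $L^2$ estimate gives
\[
\|w(t)\|^2\le C\beta^2H(t)/a .
\]
On the wall $\sigma'n=-\beta\zeta\bar u$. Using the Euler equations for $\bar u$, we find for small $a$ and $\delta$
\[
\frac d{dt}\int_\Omega\bar u\cdot w=\int_\Omega\bar u\cdot\dv\sigma'=-\beta\zeta\int_{\pl\Omega}|\bar u|^2-\int_\Omega\sigma':\nabla\bar u\le-\beta\zeta(2m-C\ell)\le-m\beta\zeta .
\]
Hence
\begin{equation}\label{loss}
\int_\Omega\bar u\cdot w\le-m\beta H .
\end{equation}

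Put $\tilde u=\bar u+w$ and $\tilde\sigma=\sigma'+w\otimes w+2\beta\zeta\|\bar u\|_{L^\infty}\phi(z/\ell)\,\Id$. Then $\tilde\sigma\ge0$ and $\PP(\pl_t\tilde u+\tilde u\cdot\nabla\tilde u-\dv\tilde\sigma)=0$. Since $\|\bar u(t)\|$ is constant,
\[
\|\tilde u\|^2+\int_\Omega\tr\tilde\sigma\le\|\bar u(0)\|^2-2m\beta H+C\beta^2H/a+C\beta(aH+\delta).
\]
Fix first $a$ and then $\beta$, both small and independent of $\delta$. We obtain
\begin{equation}\label{budget}
\|\tilde u(t)\|^2+\int_\Omega\tr\tilde\sigma(t)\le\|\bar u(0)\|^2-m\beta H(t)+\delta .
\end{equation}

We now cut off $\tilde u$ at the wall, as in \cite{Kato}. By Proposition \ref{pot}(b), $\tilde u=\curl\cA$ near $\pl\Omega$, with $\cA=0$ on $\pl\Omega$. Let $u=\tilde u-\curl(\phi(z/d)\cA)$. This field vanishes near the wall and equals $\tilde u$ for $z\ge d$. For $z\le d$ it is a fixed smooth function of $(t,x,z/d)$, and $u\cdot\nabla z=O(d)$. Hence $u$ and $\pl_tu+u\cdot\nabla u$ are bounded uniformly in $d$. So, for fixed $\delta$, both $u-\tilde u$ and $F=\PP(\pl_tu+u\cdot\nabla u-\dv\tilde\sigma)$ are $O(d^{1/2})$ in $L^2$, uniformly in time.

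Multiply the definition of $F$ by $u$ and use \eqref{budget}. This gives
\[
2\int_0^t\!\!\int_\Omega\tilde\sigma:\nabla u=\|u(0)\|^2-\|u(t)\|^2+O(d^{1/2})\ge\int_\Omega\tr\tilde\sigma(t)-\delta+O(d^{1/2}).
\]
For small $d$ the smooth function
\[
q(t)=\frac1{3|\Omega|}\Big(2\delta+2\int_0^t\!\!\int_\Omega\tilde\sigma:\nabla u-\int_\Omega\tr\tilde\sigma(t)\Big)
\]
is therefore positive. The tensor $\sigma=\tilde\sigma+q\,\Id$ is positive definite, gives the same $F$, and satisfies \eqref{balance} with $E(0)=2\delta$. For small $d$, \eqref{loss} and \eqref{budget} give \eqref{small} and \eqref{far}, with $c_*=\frac12m\beta\int_0^TH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\gamma_0=2c_0+1$, with $c_0$ from Theorem \ref{thm3}. For large $j$ let $(u_j,\sigma_j)$ be the pair of Lemma \ref{brake} with $\delta=1/j$. Since $\kappa\to0$ as $\mu\to0$, there are $\mu_j\downarrow0$ such that Theorem \ref{thm3} applies to this pair, with $\delta=1/j$, whenever $\mu\le\mu_j$.

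For $\mu_{j+1}<\mu\le\mu_j$, take the resulting path and change its initial state to $(u_0^\mu,0)$. This adds at most $\|u_0^\mu-u_j(0)\|$ to the cost. Let $(u^\mu,B^\mu)$ be a sufficiently close smooth approximation from Proposition \ref{smooth}. Define
\begin{align*}
f^\mu&=\PP(\pl_tu^\mu+u^\mu\cdot\nabla u^\mu-B^\mu\cdot\nabla B^\mu-\mu\Delta u^\mu),\\
g^\mu&=\pl_tB^\mu-\curl(u^\mu\times B^\mu)-\nu\Delta B^\mu .
\end{align*}
Then \eqref{mhd}--\eqref{ic} hold with a smooth pressure.

By \eqref{small}, the cost tends to zero as $\mu\to0$, and so does $\cD_\mu(u^\mu)$. Also $\|B^\mu\|_{L^2H^2}\le C\mu^{-c_0}$ and $\nu\le\mu^{2c_0+1}$. Hence $(f^\mu,g^\mu)\to0$ in $L^1L^2$, and \eqref{nodiss} holds. The energy identity for \eqref{mhd} now gives
\begin{equation}\label{energy}
\sup_{[0,T]}\Big|\|u^\mu\|^2+\|B^\mu\|^2-\|\bar u(0)\|^2\Big|\to0 .
\end{equation}
In particular $\|u^\mu-u_j\|$ is bounded. It is at most $2/j$ outside a set of times of measure $2/j$, so $u^\mu-u_j\to0$ in $L^2((0,T)\times\Omega)$. Now \eqref{fail} follows from \eqref{far} and \eqref{energy}.
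\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $v=u-\bar u$ and $b=B-\bar B$. All fields are divergence free and tangent to the wall, so the cubic terms cancel in the energy estimate for $(v,b)$. Using \eqref{bc} we get
\begin{multline*}
\frac12\frac d{dt}\|(v,b)\|^2+2\mu\int_\Omega Su:Sv+\nu\int_\Omega\curl B\cdot\curl b+2\mu\alpha\int_{\pl\Omega}u\cdot v\\
\le C\|(v,b)\|^2+\|(f,g)\|\,\|(v,b)\| .
\end{multline*}
If $\alpha=\infty$, there is something to prove only when $\bar u=0$ on the wall, and then the boundary term is absent. Apply the inequality $x\cdot(x-y)\ge-\frac14|y|^2$ to the three integrals on the left, and conclude by Gronwall's inequality.
\end{proof}

\end{document}
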